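\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\FF{\mathbb{F}}
\newcommand\CC{\mathbb{C}}
\newcommand\EE{\mathcal{E}}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}

\begin{document}

\title[The Distribution of Minimal Permutation Degrees]{The Distribution of Minimal Permutation Degrees of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degree $d(G)$ of a finite group $G$ is the least size of a faithful $G$-set. We determine how $d(G)$ is distributed over all finite groups on the logarithmic scale: the number of groups of order at most $N$ and degree $N^{\alpha+o(1)}$ is $2^{(F(\alpha)+o(1))(\log_2N)^3}$, for an explicit function $F$ made of five algebraic pieces. The same law holds for the groups of order $p^n$, uniformly in $p$. In particular, almost all finite groups have degree $|G|^{1/3+o(1)}$. There is a phase transition at $\alpha=0.4799\ldots$, beyond which groups of nilpotency class two form a vanishing proportion of the $p$-groups counted.
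\end{abstract}

\maketitle

\section{Introduction}

By Cayley's theorem, every finite group $G$ acts faithfully on $|G|$ points. The \emph{degree} $d(G)$ is the smallest number of points on which it acts faithfully, and the ratio $\Delta(G)=d(G)/|G|$ measures how much can be saved.

Johnson \cite{Johnson} determined the groups with $\Delta(G)=1$. Babai, Goodman and Pyber \cite{BGP} showed that a lower bound on $\Delta(G)$ forces a cyclic subgroup of prime-power order and bounded index. Elias, Silberman and Takloo-Bighash \cite{EST} set out to understand how $\Delta(G)$ is distributed. They found its limit points, which are $0$ and the reciprocals of the positive integers, and they studied the sum of $\Delta(G)$ over the groups of order $p^n$ for $n\le5$. The degrees of the groups of order $p^6$, $p$ odd, have since been computed by O'Brien, Prajapati and Udeep \cite{OPU}.

These results concern groups which are either close to cyclic or of small composition length. Here we find the distribution of the degree over all finite groups. Groups are always counted up to isomorphism. Recall that, by the work of Higman \cite{Higman}, Sims \cite{Sims} and Pyber \cite{Pyber}, there are $2^{(2/27+o(1))L^3}$ groups of order at most $2^L$. Define
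\begin{equation}\label{eq:F}
F(\alpha)=
\begin{cases}
\frac12\alpha(1-\alpha)^2, & 0\le\alpha\le\frac13,\\[3pt]
2\alpha^2(1-2\alpha), & \frac13\le\alpha\le\frac25,\\[3pt]
\frac8{27}(1-\alpha)^3, & \frac25\le\alpha\le\alpha_0,\\[3pt]
2\alpha^2(1-2\alpha)+\frac1{96}(1+\delta)^2(2\delta-1), & \alpha_0\le\alpha\le\frac12,\\[3pt]
\frac13(1-\alpha)^3, & \frac12\le\alpha\le1.
\end{cases}
\end{equation}
Here $\delta=\sqrt{1-16\alpha+32\alpha^2}$, and $\alpha_0=0.4799\ldots$ is the unique point of $[0.43,0.5]$ at which the third and fourth expressions agree. The function $F$ is continuous. It increases strictly up to $F(\frac13)=\frac2{27}$ and then decreases strictly. Our main result is:

\begin{thm}\label{thm:all}
Let $N\ge2$ and $L=\log_2N$, and suppose that $2L\le N^\alpha\le N/2$.
\begin{enumerate}
\item If $\alpha\le\frac13$, the number of groups $G$ with $|G|\le N$ and $d(G)\le N^\alpha$ is
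\[ 2^{F(\alpha)L^3+O(L^{8/3})}. \]
\item If $\alpha\ge\frac13$, the same formula gives the number of groups $G$ with $|G|\le N$ and $d(G)\ge N^\alpha$.
\end{enumerate}
The implied constants are absolute.
\end{thm}

We deduce this from Theorem \ref{thm:p} below, which gives the same law for the groups of order $p^n$. It follows that almost all finite groups have degree $|G|^{1/3+o(1)}$, and that the mean of $\Delta(G)$ over the groups of order $p^n$ is $p^{-2n/3+O(n^{5/6})}$ (Corollary \ref{cor:typical}).

Su and Xia \cite{SX} and Li and Qiao \cite{LQ} have recently proved that almost all finite groups are $2$-groups of class two, and that all but a proportion $p^{-cn^2}$ of the groups of order $p^n$ have class two. Their theorems, which we do not use, offer another route to the typical exponent $\frac13$. For fixed $\alpha\ne\frac13$, however, we are counting families of density $p^{-c'n^3}$, far smaller than the exceptional sets those theorems allow. In fact their conclusion fails in the tail: for $\alpha_0<\alpha<1$, almost all groups of order $p^n$ and degree at least $p^{\alpha n}$ have class at least three.

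The conceptual step in the proof is Theorem \ref{thm:reduction}. Sims's enumeration is organized around the \emph{Sims rank} of a $p$-group, the least number of generators of a subgroup with the same derived group. We show that after passing to a subgroup of small index the Sims rank is always small. Such a passage has almost no effect on the degree or on the number of groups. It turns the enumeration into a question about one second cohomology group of an abelian group, where conditions on the degree can be imposed directly.

Section 2 fixes notation and recalls the facts we need on extensions and characters. Section 3 treats $p$-groups. In Section 4 we pass to arbitrary finite groups and draw some consequences. Only that passage depends on the classification of finite simple groups.

\section{Definitions}

The degree $d(G)$ is the minimum of $\sum_H[G:H]$ over collections of subgroups whose cores intersect trivially. Clearly $d(H)\le d(G)$ for $H\le G$. Until Section 4, $p$ is a prime, and we write $\ell(X)=\log_p|X|$, $\ell(G:H)=\log_p[G:H]$ and $x_+=\max(x,0)$. All implied constants are absolute.

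For cohomology we refer to \cite{Brown}. Modules are written additively, and $X^V$ is the submodule of fixed points. If $V$ is an abelian $p$-group of rank $r$, then $H^1(V,\FF_p)$ and $H^2(V,\FF_p)$ have dimensions $r$ and $\binom{r+1}2$. Using a composition series, we get
\begin{equation}\label{eq:H}
|H^1(V,X)|\le|X|^r,\qquad |H^2(V,X)|\le|X|^{r(r+1)/2}
\end{equation}
for every $V$-module $X$ of $p$-power order.

Fix a finite group $K$, a finite abelian group $V$ and a homomorphism $V\to\Out(K)$. Then $M=Z(K)$ is a $V$-module. Let $\EE$ be the set of equivalence classes of extensions $1\to K\to P\to V\to1$ inducing this homomorphism. If $\EE$ is non-empty, then $H^2(V,M)$ acts simply transitively on it \cite[IV.6.6]{Brown}. We write this action as $e\mapsto e+\eta$. A normalized cocycle $\eta$ replaces the product $gh$ in $P$ by $\eta(gK,hK)gh$.

Let $\theta$ be an irreducible character of $K$. Let $\mu$ be the linear character of $M$ under it, and $T$ its stabilizer in $V$. Given $e\in\EE$, a representation affording $\theta$ extends to a projective representation of the preimage of $T$, whose factor set $\gamma$ is defined on $T$. Put $B_e(x,y)=\gamma(x,y)/\gamma(y,x)$. This is an alternating bicharacter $T\times T\to\CC^\times$. By Clifford theory \cite[Chapters 6 and 11]{Isaacs}, every irreducible character of $P$ over $\theta$ has degree
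\begin{equation}\label{eq:degree}
\theta(1)\,[V:T]\,[T:\rad B_e]^{1/2}.
\end{equation}
Twisting the product by $\eta$ divides $\gamma$ by $\mu\circ\eta$, so
\begin{equation}\label{eq:twist}
B_{e+\eta}(x,y)=B_e(x,y)\,\mu\bigl(\eta(y,x)-\eta(x,y)\bigr).
\end{equation}

Finally we define two functions of non-negative real variables, both non-decreasing and homogeneous of degree three. The first is
\[
\Theta(n,m)=\begin{cases}\frac12m(n-m)^2,& n\ge3m,\\[2pt] \frac2{27}n^3,& n\le3m.\end{cases}
\]
The second, $\Psi(n,c)$, is the maximum of
\[ E(r,a,b)=\tfrac12r^2b+\tfrac12ra^2-\tfrac16a^3 \]
on the region
\begin{equation}\label{eq:region}
0\le a\le r,\qquad b\ge0,\qquad r+a+b\le n,\qquad \tfrac12(r+a)+b\le c.
\end{equation}
Rescaling a point of the region for $(n,c+\epsilon)$ by $c/(c+\epsilon)$ moves it by $O(\epsilon)$. Hence
\begin{equation}\label{eq:lip}
\Psi(n,c+\epsilon)=\Psi(n,c)+O(\epsilon n^2)\qquad(\epsilon>0).
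\end{equation}

\section{Counting $p$-groups by degree}

In this section $n$ is a positive integer and $\tau=n^{1/3}$. A factor $p^{O(n^{8/3})}$ is called \emph{negligible}.

\subsection{A special class of groups}

\begin{defn}
A \emph{reduced pair} $(P,K)$ consists of a $p$-group $P$ of order at most $p^n$ and a subgroup $K$ such that:
\begin{enumerate}
\item $K$ contains $P'$;
\item $K$ is generated by at most $100n^{2/3}$ elements;
\item $Z(K)/(Z(K)\cap Z(P))$ has exponent at most $p^\tau$.
\end{enumerate}
\end{defn}

We need a statement in the spirit of Flanders's theorem on spaces of matrices of bounded rank \cite{Flanders}, valid over every field. A form \emph{vanishes on} a subspace $U$ if it is zero on $U\times U$.

\begin{lem}\label{lem:isotropic}
Let $\Lambda$ be a linear space of alternating forms on a finite-dimensional vector space, all of rank at most $\rho$. Then all members of $\Lambda$ vanish on a common subspace of codimension at most $2\rho$.
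\end{lem}
\begin{proof}
We may assume that some $\lambda_0\in\Lambda$ has rank $\rho>0$. Its radical $U$ has codimension $\rho$. By induction it is enough to show that the rank $\rho'$ of any $\lambda\in\Lambda$ on $U$ is at most $\rho/2$.

Choose $U_1\le U$ of dimension $\rho'$ on which $\lambda$ is non-degenerate, and let $U_2$ be its $\lambda$-orthogonal complement in the whole space. For both $\lambda$ and $\lambda+\lambda_0$, the space $U_1$ is non-degenerate and orthogonal to $U_2$. So both forms have rank at most $\rho-\rho'$ on $U_2$. Their difference has rank $\rho$ on $U_2$, whence $\rho\le2(\rho-\rho')$.
\end{proof}

\begin{thm}\label{thm:reduction}
Let $|G|=p^n$ and $\zeta\in Z(G)$. There is a reduced pair $(P,K)$ with $P\le G$, $\ell(G:P)\le n^{2/3}$ and $\zeta\in K$.
\end{thm}
\begin{proof}
Choose $P\le G$ minimizing $\ell(P')+\tau\,\ell(G:P)$. Comparison with $G$ gives $\ell(G:P)\le n/\tau=n^{2/3}$, and comparison with $PZ(G)$ gives $Z(G)\le P$.

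Commutation induces an alternating bilinear map from $\bar P=P/\Phi(P)$ to $W=P'/[P',P](P')^p$, and its values span $W$. We may therefore view the dual of $W$ as a space $\Lambda$ of alternating forms on $\bar P$, with $|\Lambda|\le p^n$. Let $U\le\bar P$ have codimension $j$, and let $P_1\le P$ be its preimage. The forms vanishing on $U$ are the functionals annihilating the image of $P_1'$ in $W$. By the choice of $P$,
\begin{equation}\label{eq:extremal}
\dim\{\lambda\in\Lambda\mid\lambda\text{ vanishes on }U\}\le\ell(P':P_1')\le\tau j.
\end{equation}

Put $R=\lceil\tau\rceil+1$ and $t=4R^2$, so that $2\le R\le3\tau$. Choose $x_1,\dots,x_t,y_1,\dots,y_t\in\bar P$ independently and uniformly at random, and let $A$ be their span. Consider a form $\lambda$ of rank at least $2R$, and work modulo its radical. As long as $x_1,\dots,x_{i-1}$ span a space of dimension less than $R$, the vector $x_i$ lies in that space with probability at most $p^{-R}$. Thus the span of all the $x_i$ has dimension less than $R$ with probability at most $2^tp^{-R(t-R)}$. If its dimension is at least $R$, then all the $y_j$ are orthogonal to it with probability at most $p^{-Rt}$. Hence $\lambda$ vanishes on $A$ with probability at most
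\[ p^{1+t-R(t-R)}=p^{1+5R^2-4R^3}\le p^{-R^3}<p^{-n}. \]

We can therefore choose $A$, of dimension at most $72\tau^2$, so that every $\lambda\in\Lambda$ vanishing on $A$ has rank less than $2R$. By Lemma \ref{lem:isotropic} and \eqref{eq:extremal}, the space of these forms has dimension at most $4R\tau\le12\tau^2$. While this space is non-zero, we can lower its dimension by adding two vectors to $A$. We arrive at a subspace of dimension at most $96\tau^2$ on which no non-zero member of $\Lambda$ vanishes.

Let $K_0$ be generated by lifts of a basis of this subspace. Then $K_0'$ maps onto $W$, which is the Frattini quotient of $P'/[P',P]$. So $K_0'[P',P]=P'$. In a nilpotent group this implies $K_0'=P'$ \cite[Proposition 3.8]{BNV}.

Now start with $K=\langle K_0,\zeta\rangle$. Whenever adjoining an element of $P$ to $K$ would divide $|C_P(K)|$ by more than $p^\tau$, adjoin it. This happens at most $n/\tau=\tau^2$ times, so the final $K$ satisfies (1) and (2). Every $u\in P$ now centralizes a subgroup of index at most $p^\tau$ in $C_P(K)$, and hence in $Z(K)$. So $z^{p^{\lfloor\tau\rfloor}}$ commutes with every $u$ whenever $z\in Z(K)$, which is (3).
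\end{proof}

Given a reduced pair, we put $V=P/K$ and $M=Z(K)$. Write $V=\langle u_1\rangle\times\dots\times\langle u_r\rangle$ with $u_i$ of order $q_i>1$, and choose lifts $g_i\in P$ of the $u_i$.

\begin{defn}
The \emph{frame} of the pair, with these choices, consists of the group $K$, the numbers $q_i$, the automorphisms of $K$ induced by the $g_i$, and the elements $g_i^{q_i}\in K$.
\end{defn}

The frame determines $V$ and the map $V\to\Out(K)$, hence the module $M$ and the set $\EE$. Once the frame is fixed, $P$ is determined by its class in $\EE$. It is also determined by the commutators $[g_i,g_j]\in K$, since these complete the frame to a presentation of $P$.

\begin{lem}\label{lem:frames}
The number of frames is negligible. So is the number of groups of order $p^n$ containing a given group $P$ with $\ell(P)\ge n-n^{2/3}$.
\end{lem}
\begin{proof}
There are at most $p^{O(sn^2)}$ $p$-groups $K=\langle x_1,\dots,x_s\rangle$ of order at most $p^n$. This is known (see \cite{MN}), but we give the argument since $s$ grows with $n$. Refine the lower $p$-central series to a chief series $K=K_0>\dots>K_k=1$ with $K_{i-1}=\langle y_i,K_i\rangle$, where each $y_i$ is defined to be one of $x_j$, $y_h^p$ or $[y_h,x_j]$ with $h<i$. Record these definitions, and record $y_i^p$ and all $[y_i,x_j]$ as normal words in $y_{i+1},\dots,y_k$. There are $p^{O(sn^2)}$ possible records. Suppose that $K_i$ and the action of the $x_j$ on it are known. Since $y_i$ is a known word in the $x_j$, its action on $K_i$ is known. The record then determines $K_{i-1}$ and the action of the $x_j$ on it. By descending induction it determines $K$.

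In a frame $s=O(n^{2/3})$. There are at most $2^n$ choices for the $q_i$, at most $|\Aut K|^n\le p^{sn^2}$ for the automorphisms, and at most $p^{n^2}$ for the powers. This proves the first claim.

A group of order $p^n$ containing $P$ is reached from $P$ by at most $n^{2/3}$ cyclic extensions of degree $p$. Each is specified by an automorphism and an element of the preceding group, and so in at most $p^{n^2+n}$ ways.
\end{proof}

In proving upper bounds we may therefore replace $G$ by $P$ and fix the frame. As a first illustration we recover Sims's bound, together with a relative version needed in Section 4.

\begin{cor}\label{cor:relative}
There are at most $p^{2n^3/27+O(n^{8/3})}$ groups of order $p^n$. Given a finite group $\Gamma$, at most $|\Gamma|^n\,p^{yn^2/2+O(n^{8/3})}$ of them have a homomorphism to $\Gamma$ with kernel of order at most $p^y$.
\end{cor}
\begin{proof}
For a fixed frame there are at most $|K|^{r^2/2}\le p^{(n-r)r^2/2}\le p^{2n^3/27}$ choices for the commutators. For the second claim, fix also the images in $\Gamma$ of the $g_i$ and of a minimal generating set of $K$. These are at most $n$ elements. Each $[g_i,g_j]$ then lies in a known fibre of a known homomorphism $K\to\Gamma$, so it has at most $p^y$ possible values.
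\end{proof}

\subsection{Groups of small degree}

\begin{lem}\label{lem:forms}
Let $T$ be an abelian group of order $p^w\le p^n$, and let $x\ge0$. The number of alternating bicharacters of $T$ whose radical has index at most $p^x$ is at most
\[ p^{\frac12\left(w^2-(w-x)_+^2\right)+O(n)}. \]
\end{lem}
\begin{proof}
The number of subgroups of index $p^j$ is at most the Gaussian coefficient $\binom wj_p\le4p^{j(w-j)}$. (This follows by induction, separating the subgroups which contain a fixed subgroup of order $p$ from those which do not.) An abelian group of order $p^j$ has at most $p^{j^2/2}$ alternating bicharacters. Now sum over $j\le\min(x,w)$, noting that $jw-j^2/2$ is increasing in this range.
\end{proof}

\begin{prop}\label{prop:small}
For real $m\ge0$, the number of groups of order $p^n$ with $d(G)\le p^m$ is at most $p^{\Theta(n,m)+O(n^{8/3})}$.
\end{prop}
\begin{proof}
It is enough to count reduced pairs with $d(P)\le p^m$ and a fixed frame. The irreducible characters of $P$ of degree at most $p^m$ have trivial common kernel. Choose $\chi_1,\dots,\chi_t$ among them so that the submodules
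\[ M_j=M\cap\ker\chi_1\cap\dots\cap\ker\chi_j \]
decrease strictly from $M_0=M$ to $M_t=0$. Let $\theta_j$ be an irreducible constituent of $\chi_j|_K$. Since $t\le n$, we may fix the list $\theta_1,\dots,\theta_t$ at negligible cost. The list determines the $M_j$, because $K\cap\ker\chi_j$ is the common kernel of the $V$-conjugates of $\theta_j$.

Let $\Omega\subset\EE$ consist of the extensions which have an irreducible character of degree at most $p^m$ over each $\theta_j$. Let $H_j$ be the image of $H^2(V,M_j)$ in $H^2(V,M)$. Put
\[ v=\ell(V),\qquad \kappa=\tfrac12\bigl(v^2-(v-2m)_+^2\bigr). \]
We claim that each $H_{j-1}$-orbit on $\EE$ contains at most $[M_{j-1}:M_j]^{\kappa+O(n)}$ orbits of $H_j$ which meet $\Omega$.

To see this, fix $e\in\Omega$ in the given orbit, and put $X=M_{j-1}/M_j$. The members of the orbit are the $e+\eta$ with $\eta\in H^2(V,M_{j-1})$. By the long exact sequence, the $H_j$-orbit of $e+\eta$ is determined by the image $\bar\eta\in H^2(V,X)$. We count the possible $\bar\eta$ when $e+\eta\in\Omega$.

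Let $T$ be the stabilizer of $\theta_j$ in $V$, and put $a=\ell(V:T)$. By \eqref{eq:degree}, $a\le m$. The linear character under $\theta_j$ gives a character $\mu$ of $X$ whose $V$-conjugates have trivial common kernel. In particular, $\mu$ is injective on $X^V$. Since $V$ is abelian, $T$ fixes all these conjugates, so $T$ acts trivially on $X$. Define a homomorphism $A$ on $H^2(V,X)$ by
\[ A(\bar\eta)(x,y)=\bar\eta(y,x)-\bar\eta(x,y)\qquad(x,y\in T). \]
In the extension with kernel $X$ and quotient $V$ defined by $\bar\eta$, this is the commutator of any lifts of $y$ and $x$. Conjugation in that extension only changes the lifts. Hence $A(\bar\eta)$ takes its values in $X^V$, and is determined by $\mu\circ A(\bar\eta)$. By \eqref{eq:twist}, it is therefore determined by $B_{e+\eta}$.

If $e+\eta\in\Omega$, then \eqref{eq:degree} shows that the radical of $B_{e+\eta}$ has index at most $p^{2(m-a)}$. By Lemma \ref{lem:forms}, the number of possibilities for $A(\bar\eta)$ is at most
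\begin{equation}\label{eq:image}
p^{\frac12\left((v-a)^2-(v+a-2m)_+^2\right)+O(n)}.
\end{equation}
The kernel of $A$ consists of the classes whose restriction to $T$ lies in $\Ext(T,X)$. By the Lyndon--Hochschild--Serre spectral sequence and \eqref{eq:H},
\begin{align*}
|\ker A|&\le|H^2(V/T,X)|\cdot|H^1(V/T,\Hom(T,X))|\cdot|\Ext(T,X)|\\
&\le|X|^{a(a+1)/2+a(v-a)+(v-a)}=|X|^{\frac12\left(v^2-(v-a)^2\right)+O(n)}.
\end{align*}
Multiplying by \eqref{eq:image} and using $p\le|X|$ proves the claim.

It follows that $\ell(\Omega)\le(n-v)\kappa+O(n^2)$. We always have $(n-v)\kappa\le\frac12(n-v)v^2\le\frac2{27}n^3$. Suppose that $n\ge3m$. On $0\le v\le2m$ the function $(n-v)\kappa=\frac12(n-v)v^2$ is increasing. For $v\ge2m$ it equals $2m(v-m)(n-v)$, which is at most $\frac12m(n-m)^2$.
\end{proof}

\subsection{Groups of large degree}

A large degree can always be attributed to a single minimal normal subgroup. The proof is a crude form of the greedy procedure of \cite{EST}.

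\begin{lem}\label{lem:bottleneck}
Let $G$ be any non-trivial finite group, with chief series of length $k$. There is a minimal normal subgroup $S$ which is contained in every subgroup of order greater than $k/\Delta(G)$.
\end{lem}
\begin{proof}
Otherwise, for each minimal normal subgroup $S$ there is a subgroup $H_S\not\supset S$ of index less than $d(G)/k$. Start with the empty collection. While the intersection of the cores of its members contains some $S$, add $H_S$. After at most $k$ steps we have a faithful action on fewer than $d(G)$ points, which is impossible.
\end{proof}

Let $i(P)$ be the least index of a cyclic subgroup of the $p$-group $P$. The induction in the next lemma is the one used by Roquette \cite{Roquette} for representations of $p$-groups.

\begin{lem}\label{lem:roquette}
Let $P$ be a $p$-group, and let $\zeta\in Z(P)$ have order $p$. There is a subgroup $H$ with $\zeta\notin H$ and $2|H|^2\ge i(P)$.
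\end{lem}
\begin{proof}
If $i(P)\le2$, take $H=1$. Otherwise $P$ has a normal subgroup $C_p\times C_p$ \cite[Theorem 5.4.10]{Gorenstein}. Since this subgroup meets the center, we can also find a normal subgroup $\langle\zeta,y\rangle\simeq C_p\times C_p$. The group $Q=C_P(y)/\langle y\rangle$ has order at least $|P|/p^2$ and exponent at most that of $P$, so $i(Q)\ge i(P)/p^2$. Apply induction to $Q$ and the image of $\zeta$, and take the preimage of the resulting subgroup.
\end{proof}

\begin{prop}\label{prop:large}
Let $c\ge0$. Consider the groups of order $p^n$ having a central element $\zeta$ of order $p$ which lies in every subgroup of order greater than $p^c$.
\begin{enumerate}
\item There are at most $p^{\Psi(n,c)+O(n^{8/3})}$ such groups.
\item At most $p^{8c^3/27+O(n^{8/3})}$ of them have class at most two.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $c\le n$. The hypothesis passes to subgroups containing $\zeta$. So it is enough to count reduced pairs with a fixed frame and a fixed $\zeta\in M^V$.

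Fix a submodule $Y\le M$ which is maximal subject to $\zeta\notin Y$, and put $X=M/Y$. Every non-zero subgroup of $X^V$ contains the image of $\zeta$, so $X^V$ is cyclic. Recall that $r$ is the rank of $V$, and put
\[ a=\ell(X/X^V),\qquad b=\ell(Y). \]
Clearly $r+a+b\le n$. The group $X/X^V$ is a quotient of $M/M^V$, so it has exponent at most $p^\tau$. A cyclic subgroup of $P/Y$ therefore meets $X$ in a subgroup of index at least $p^{a-\tau}$. Its image in $V$ has index at least $p^{r-1}$. Thus $i(P/Y)\ge p^{r+a-\tau-1}$. Applying Lemma \ref{lem:roquette} to $P/Y$ and taking the preimage in $P$, we find
\begin{equation}\label{eq:budget}
\tfrac12(r+a)+b\le c+\tfrac12\tau+1.
\end{equation}

We now bound $|\EE|=|H^2(V,M)|$. By \eqref{eq:H},
\[ \ell(H^2(V,M))\le\tfrac12r^2b+\ell(H^2(V,X))+O(n^2). \]
Put $X_0=X$, and let $X_i$ be the submodule fixed by $u_1,\dots,u_i$. We order the $u_i$ greedily, so that at each step $[X_{i-1}:X_i]$ is as large as possible. These indices are then non-increasing, because the fixed points of $u_{i+1}$ have no larger index in $X_i$ than in $X_{i-1}$. The integers $a_i=\ell(X_i/X^V)$ thus fall from $a_0=a$ to $a_r=0$ by non-increasing steps. Consequently
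\begin{equation}\label{eq:convex}
a_i\le(a-i)_+\qquad\text{and}\qquad a_i\le a(1-i/r)\qquad(1\le i\le r).
\end{equation}

Since $X_{i-1}$ is finite, the groups $H^1(\langle u_i\rangle,X_{i-1})$ and $H^2(\langle u_i\rangle,X_{i-1})$ have the same order $h_i$. The second is a quotient of $X_i/q_iX_i$. As $X^V$ is cyclic, $h_i\le p^{a_i}q_i$. Let $V_i=\langle u_{i+1},\dots,u_r\rangle$. The spectral sequence for the normal subgroup $\langle u_i\rangle$ of $V_{i-1}$, together with \eqref{eq:H}, gives
\[ |H^2(V_{i-1},X_{i-1})|\le|H^2(V_i,X_i)|\cdot h_i^{\,r-i}\cdot h_i. \]
Iterating, we obtain
\[ \ell(H^2(V,X))\le\sum_{i=1}^r(r-i+1)a_i+n^2. \]

If $a\le r$, the first inequality in \eqref{eq:convex} bounds the sum by $\frac12ra^2-\frac16a^3+O(n^2)$. Then $\ell(\EE)\le E(r,a,b)+O(n^2)$. If $a>r$, the second bounds the sum by $\frac13ar^2+O(n^2)$. With $w=\frac12(r+a)$ we have $r\le w$ and $ar\le w^2$, so $\ell(\EE)\le E(w,w,b)+O(n^2)$. In both cases \eqref{eq:budget} gives
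\[ \ell(\EE)\le\Psi(n,c+\tfrac12\tau+1)+O(n^2), \]
and (1) follows from \eqref{eq:lip}.

If $P$ has class at most two, then $[g_i,g_j]$ lies in $M^V$, and its $q_i$-th power $[g_i^{q_i},g_j]$ is determined by the frame. Its image in the cyclic group $X^V$ thus has at most $q_i$ possible values, and the commutator itself has at most $q_ip^b$. This leaves at most $p^{r^2b/2+n^2}$ groups. By the inequality of the means, $\frac12r^2b\le\frac8{27}(\frac12r+b)^3$. So (2) follows from \eqref{eq:budget}.
\end{proof}

\subsection{Construction}

We now show that Propositions \ref{prop:small} and \ref{prop:large}(1) are sharp. For small degrees we use Higman's groups \cite{Higman}, with a restriction on the ranks of the commutator forms.

\begin{prop}\label{prop:build-small}
If $\log_p(np)\le m\le n/3$, there are at least $p^{\Theta(n,m)-O(n^{8/3})}$ groups of order $p^n$ with $d(G)\le p^m$.
\end{prop}
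\begin{proof}
Put $k=\lfloor m-\log_p(np)\rfloor$, $v=\lfloor(n+k)/2\rfloor$ and $z=n-v$. Then $v\ge2k$. The number of alternating forms of rank $2k$ on $\FF_p^v$ is
\[ \binom v{2k}_p\frac{|\mathrm{GL}_{2k}(p)|}{|\mathrm{Sp}_{2k}(p)|}=p^{2k(v-k)+O(n)}. \]
Choose such forms $\beta_1,\dots,\beta_z$. Using a symplectic basis, write $\beta_j(x,y)=f_j(x,y)-f_j(y,x)$, where $f_j$ is bilinear and vanishes on a subspace $U_j$ of codimension $k$. Put $f=(f_1,\dots,f_z)$, and let $G$ be $\FF_p^v\times\FF_p^z$ with the product
\[ (x,t)(x',t')=(x+x',\,t+t'+f(x,x')). \]

The $z$ subgroups $\{(x,t)\mid x\in U_j,\ t_j=0\}$ and the $v$ subgroups $\{(x,t)\mid x_i=0\}$ intersect trivially. Each has index at most $p^{k+1}$, so $d(G)\le np^{k+1}\le p^m$. The $\beta_j$ can be read off from $G$ and its $n$ standard generators. Hence each isomorphism type occurs at most $p^{n^2}$ times. Finally, $2k(v-k)z=\Theta(n,m)+O(n^2\log2n)$.
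\end{proof}

For large degrees we use groups of class at most three. The commutator forms are chosen at random, a method which goes back to Ol'shanskii \cite{Olshanskii}.

\begin{prop}\label{prop:build-large}
Let $r,a,b$ be non-negative integers with $a\le r$ and $r+a+b<n$. There are at least $p^{E(r,a,b)-O(n^2)}$ groups of order $p^n$ with
\[ d(G)\ge p^{\,n-\frac12(r+a)-b-O(\sqrt n)}. \]
\end{prop}
\begin{proof}
Put $k=n-r-a-b$. Let $C$ be cyclic of order $p^k$, and let $\zeta\in C$ have order $p$. Let $V=\FF_p^r$, with coordinate functions $\xi_1,\dots,\xi_r$. Let $x\in V$ act on $M=C\oplus\FF_p^a\oplus\FF_p^b$ by
\[ (z,y,y')\longmapsto\Bigl(z+\sum_{i\le a}\xi_i(x)y_i\,\zeta,\ y,\ y'\Bigr). \]
The kernel of this action is $T=\bigcap_{i\le a}\ker\xi_i$. Each $\omega\in H^2(V,M)$ defines a group $G_\omega$ of order $p^n$. An extension structure on a given group is specified by the images of the generators of $M$ and by lifts of the basis of $V$. So each isomorphism type arises from at most $p^{n^2}$ classes.

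Consider the sequence $0\to C\to M\to\FF_p^{a+b}\to0$. Up to sign, its connecting map $H^2(V,\FF_p)^{a+b}\to H^3(V,C)$ factors through
\[ (\omega_i)\longmapsto\sum_{i\le a}\xi_i\cup\omega_i\in H^3(V,\FF_p). \]
These cup products restrict to zero on $T$, and restriction to the direct factor $T$ is onto. Since $\dim H^j(\FF_p^r,\FF_p)=\binom{r+j-1}j$ for every $p$, we obtain
\begin{align*}
\ell(H^2(V,M))&\ge(a+b)\binom{r+1}2-\binom{r+2}3+\binom{r-a+2}3\\
&=E(r,a,b)+O(n^2).
\end{align*}

It remains to show that at least half of the classes $\omega$ give groups of the required degree. Let $\mu$ be a linear character of $M$ with $\mu(\zeta)\ne1$. Its stabilizer in $V$ is $T$. Apply \eqref{eq:twist} with $K=M$, $\theta=\mu$ and $e$ the split extension. It shows that $\omega\mapsto B_\omega$ is a homomorphism from $H^2(V,M)$ to the group of alternating bicharacters of $T$. This homomorphism is onto, as one sees from bilinear cocycles with values in $\langle\zeta\rangle$. So for uniformly random $\omega$, Lemma \ref{lem:forms} shows that $\ell(\rad B_\omega)\ge t$ has probability at most $p^{-t^2/2+O(n)}$.

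There are at most $p^n$ characters $\mu$. Hence, for a suitable $t=O(\sqrt n)$, at least half of the classes $\omega$ have $\ell(\rad B_\omega)<t$ for all $\mu$ simultaneously. For such $\omega$, by \eqref{eq:degree}, every irreducible character $\chi$ of $G_\omega$ with $\zeta\notin\ker\chi$ has degree at least $p^{a+(r-a-t)/2}$.

A faithful permutation character of $G_\omega$ contains such a $\chi$. Being rational, it contains all the Galois conjugates of $\chi$. There are at least $p^{k-1}$ of these, because $\chi$ restricts to a multiple of a faithful linear character of the central subgroup $C$. Hence $d(G_\omega)\ge p^{k-1+(r+a-t)/2}$, as required.
\end{proof}

\subsection{The main theorem}

We first evaluate $\Psi$.

\begin{lem}\label{lem:optimize}
For $\frac13\le\alpha\le1$ we have $\Psi(1,1-\alpha)=F(\alpha)$, and $F$ is strictly decreasing on this interval.
\end{lem}
\begin{proof}
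On the face $a=0$ of the region \eqref{eq:region} we maximize $\frac12r^2b$ with $b=\min(1-r,\,1-\alpha-\frac12r)$. If $\alpha\le\frac25$, the maximum is $2\alpha^2(1-2\alpha)$, attained at $r=2\alpha$. If $\alpha\ge\frac25$, it is $\frac8{27}(1-\alpha)^3$, attained at $r=\frac43(1-\alpha)$.

Moving in the direction $(-1,1,0)$ does not affect the last two constraints in \eqref{eq:region}. The first and second derivatives of $E$ in this direction are
\[ a(r-a)-rb\qquad\text{and}\qquad r+b-3a. \]
So the maximum on the face $b=0$ is attained at $a=r$, and equals $\frac13\min(1-\alpha,\frac12)^3$.

Now suppose that $E$ attains its maximum at a point with $a,b>0$. The first derivative is negative when $a=r$, so we must have $a<r$. Then the first derivative vanishes and the second is non-positive. Writing $a=tr$, we get $b=t(1-t)r$ and $\sqrt2-1\le t<1$. The gradient of $E$ at this point is $\frac12r^2(2t-t^2,\,2t-t^2,\,1)$, and $\frac12<2t-t^2<1$. It is thus proportional neither to $(1,1,1)$ nor to $(1,1,2)$, so both of the last two constraints are equalities. This gives $r+a=2\alpha$, $b=1-2\alpha$, and
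\[
\alpha=\frac{1+t}{2(1+2t-t^2)},\qquad
E=\frac{t(3-t^2)}{6(1+2t-t^2)^3},\qquad
\frac E{(1-\alpha)^3}=\frac{4t(3-t^2)}{3(1+3t-2t^2)^3}.
\]
Conversely, every $t\in[\sqrt2-1,1]$ gives a point of the region for the corresponding $\alpha$.

The derivatives of these three functions of $t$ have the signs of
\[ t^2+2t-1,\qquad -(1-t)^2(t^2+2t-1),\qquad (4t-2t^2-1)(t^2+2t-1). \]
So as $t$ runs from $\sqrt2-1$ to $1$, the value of $\alpha$ increases from $(2+\sqrt2)/8=0.426\ldots$ to $\frac12$, and $E$ decreases strictly to $\frac1{24}$. Meanwhile $E/(1-\alpha)^3$ increases from $0.22\ldots$ to $\frac13$, so it passes $\frac8{27}$ exactly once.

To eliminate $t$, note that $a$ is the larger root of $2a^2-a+2\alpha(1-2\alpha)=0$, namely $a=(1+\delta)/4$. Substitution shows that $E$ is the fourth expression in \eqref{eq:F}. The crossing therefore occurs at $\alpha_0$. Comparing the three candidates for the maximum now gives \eqref{eq:F}, and each of the four pieces is strictly decreasing.
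\end{proof}

In particular, by \eqref{eq:lip}, the function $F$ is Lipschitz on $[0,1]$.

\begin{thm}\label{thm:p}
Let $p$ be a prime and $n$ a positive integer.
\begin{enumerate}
\item If $\alpha\le\frac13$ and $p^{\alpha n}\ge np$, the number of groups of order $p^n$ with $d(G)\le p^{\alpha n}$ is
\[ p^{F(\alpha)n^3+O(n^{8/3})}. \]
\item If $\frac13\le\alpha\le1$, the same formula gives the number of groups of order $p^n$ with $d(G)\ge p^{\alpha n}$.
\item If $\alpha\in(\alpha_0,1)$ is fixed, the proportion of the groups in (2) which have class at most two tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Propositions \ref{prop:small} and \ref{prop:build-small}.

For (2) put $c=(1-\alpha)n$, so that $\Psi(n,c)=F(\alpha)n^3$. By Lemma \ref{lem:bottleneck}, Proposition \ref{prop:large} applies with $c+\log_pn$ in place of $c$. Together with \eqref{eq:lip} this gives the upper bound.

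For the lower bound, let $C$ be a sufficiently large absolute constant. If $c\le C\sqrt n$, the main term is absorbed by the error term, and the cyclic group suffices. Otherwise take a point at which $\Psi(n,c)$ is attained, multiply it by $1-C\sqrt n/c$, and round its coordinates down. This changes $E$ by $O(n^{5/2})$. The new point satisfies $a\le r$, $r+a+b<n$ and $\frac12(r+a)+b\le c-C\sqrt n$. Proposition \ref{prop:build-large} now supplies the groups.

Part (3) follows from (2) and Proposition \ref{prop:large}(2), since $F(\alpha)>\frac8{27}(1-\alpha)^3$ for $\alpha_0<\alpha<1$.
\end{proof}

\section{Applications}

\subsection{Arbitrary finite groups}

We use the following theorem of Pyber \cite{Pyber} (see also \cite[Chapter 16]{BNV}): \emph{the number of groups of a given order at most $2^L$, with Sylow subgroups of prescribed isomorphism types, is at most $2^{O(L^2)}$.}

For large degrees it is not enough to bound the Sylow subgroups independently of one another. The next lemma will let us apply Corollary \ref{cor:relative} to all but one of them. Li and Qiao \cite{LQ} also combine Pyber's theorem with a count of extensions of a fixed quotient.

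\begin{lem}\label{lem:ambient}
Let $L\ge2$ and let $p$ be a prime. There is a list of $2^{O(L^2)}$ groups $\Gamma$ with the following properties.
\begin{enumerate}
\item For each prime $q\ne p$, the Sylow $q$-subgroups of $\Gamma$ have order $2^{O(L\log L)}$.
\item Every group $G$ of order at most $2^L$ has a homomorphism to some $\Gamma$ whose kernel meets each Sylow $q$-subgroup $Q$, $q\ne p$, in $Q\cap O_{p'}(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\bar G=G/O_{p'}(G)$. Its Fitting subgroup is $R=O_p(\bar G)$. Let $D$ be the product of its components, and put
\[ \Gamma=\Aut(R/\Phi(R))\times\Aut(D/Z(D)). \]
A $p'$-element in the kernel of $\bar G\to\Gamma$ centralizes $R$, by coprime action. It also centralizes $D$, since $D$ is perfect. So it centralizes the generalized Fitting subgroup $RD$. It therefore lies in $R$, and is trivial. This proves (2).

The group $D/Z(D)$ is a product of at most $L$ simple groups. By the classification, there are at most two simple groups of each order, and each is $2$-generated. Hence there are $2^{O(L^2)}$ possibilities for $\Gamma$, and $|\Aut(D/Z(D))|\le2^{2L}L^L$. A $q$-subgroup of $\Aut(R/\Phi(R))$ is solvable and completely reducible, so it has order at most $|R/\Phi(R)|^{9/4}$ by the P\'alfy--Wolf bound \cite{Wolf}. This proves (1).
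\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Both families are non-empty, so we may assume that $N$ is large. The lower bounds follow from Theorem \ref{thm:p} with $p=2$ and $n=\lfloor L\rfloor$, since $F$ is Lipschitz.

For the upper bounds we may fix $|G|=\prod_qq^{n_q}$. By Pyber's theorem we need only count the lists of Sylow subgroups. We pass to logarithms in base $2$, and put $w_q=(\log_2q)^{-2}$. Then $w_2=1$, $w_3<0.4$ and $w_5<0.19$. The main terms in Section 3 are homogeneous of degree three, so the change of base multiplies the main term for the prime $q$ by $w_q$. The error terms add up to $O(\sum_qn_q^{8/3}\log_2q)=O(L^{8/3})$.

(1) Every Sylow subgroup has degree at most $N^\alpha$. The function $\Theta(\cdot,\alpha L)$ is convex and vanishes at $0$, so it is superadditive. By Proposition \ref{prop:small}, the total main term is at most
\[ \sum_qw_q\,\Theta(n_q\log_2q,\alpha L)\le\Theta(L,\alpha L)=F(\alpha)L^3. \]

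(2) Put $c=(1-\alpha)L+\log_2L$ and $\Psi_0=\Psi(L,c)$. Then $\Psi_0=F(\alpha)L^3+O(L^2\log L)$. If $c\ge\frac23L$, then $\Psi_0\ge\frac2{27}L^3$, and the first bound of Corollary \ref{cor:relative} suffices. So assume $c<\frac23L$. The point $(r,a,b)=(c,0,\frac12c)$ then shows that
\begin{equation}\label{eq:quarter}
c^3\le4\Psi_0.
\end{equation}

Let $S$ be given by Lemma \ref{lem:bottleneck}. Choose a prime $p$ dividing $|S|$, a Sylow $p$-subgroup $P$ of $G$, and an element $\zeta\in S\cap Z(P)$ of order $p$. Every subgroup of $G$ not containing $\zeta$ has order at most $2^c$. This applies to $Y=O_{p'}(G)$ and to the Sylow $q$-subgroups for $q\ne p$. Write $|Y|=2^{\sigma c}$, where $0\le\sigma\le1$. At a cost of $2^{O(L^2)}$ we fix $p$, $|Y|$, and the group $\Gamma$ of Lemma \ref{lem:ambient}.

If $H\le P$ does not contain $\zeta$, then neither does $HY$. So $|H|\le2^{c-\sigma c}$. Also $|P|\le2^{L-\sigma c}$. By Proposition \ref{prop:large}, the contribution of $P$ to the main term is at most $w_p\Psi(L-\sigma c,c-\sigma c)$. On the region defining this maximum we have
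\[ r+a+b\le\min(L-\sigma c,\,2c-2\sigma c)\le(1-\tfrac12\sigma)L, \]
as one sees by separating the cases $L\le2c$ and $L\ge2c$. Also $c-\sigma c\le(1-\frac12\sigma)c$. By homogeneity,
\[ \Psi(L-\sigma c,c-\sigma c)\le(1-\tfrac12\sigma)^3\Psi_0\le(1-\tfrac78\sigma)\Psi_0. \]

For $q\ne p$, let $2^{y_q}$ be the $q$-part of $|Y|$, so that $\sum_qy_q=\sigma c$. Apply Corollary \ref{cor:relative} with a Sylow $q$-subgroup $\Gamma_q$ of $\Gamma$ as the target. The factors $|\Gamma_q|^{n_q}$ have product $2^{O(L^2\log L)}$. The contribution of $q$ to the main term is at most
\[ w_q\min\bigl(\tfrac12y_qc^2,\ \tfrac2{27}c^3\bigr). \]

If $p=2$, we use the first term of the minimum for every $q$. By \eqref{eq:quarter}, the total main term is at most
\[ \bigl(1-\tfrac78\sigma+2w_3\sigma\bigr)\Psi_0\le\Psi_0. \]
If $p$ is odd, we use the second term for $q\le3$ and the first for $q\ge5$. The total is at most
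\[ \Bigl(w_3\bigl(1-\tfrac78\sigma\bigr)+\tfrac8{27}(1+w_3)+2w_5\sigma\Bigr)\Psi_0\le0.85\,\Psi_0. \]
In both cases we have the required bound.
\end{proof}

\subsection{The typical value of $\Delta(G)$}

Since $F$ is strictly monotone on each side of $\frac13$, we may take differences in Theorem \ref{thm:all}. This gives the local form of the law stated in the abstract.

\begin{cor}
Fix $0<\alpha<\beta<1$, and let $F_*$ be the maximum of $F$ on $[\alpha,\beta]$. As $N\to\infty$, the number of groups with $|G|\le N$ and $N^\alpha\le d(G)\le N^\beta$ is $2^{(F_*+o(1))L^3}$.
\end{cor}

We can also estimate, for large $n$, the sums considered in \cite{EST} for $n\le5$. Let $f(p^n)$ be the number of groups of order $p^n$.

\begin{cor}\label{cor:typical}
All but a proportion $p^{-n^{8/3}}$ of the groups of order $p^n$ satisfy $d(G)=p^{n/3+O(n^{5/6})}$, and
\[ \sum_{|G|=p^n}\Delta(G)=f(p^n)\,p^{-2n/3+O(n^{5/6})}. \]
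As $N\to\infty$, almost all groups of order at most $N$ satisfy $d(G)=|G|^{1/3+o(1)}$.
\end{cor}
\begin{proof}
The first two claims are trivial for bounded $n$. On the two intervals of \eqref{eq:F} adjacent to $\frac13$, the difference $\frac2{27}-F(\alpha)$ equals
\[ \tfrac12\bigl(\alpha-\tfrac13\bigr)^2\bigl(\tfrac43-\alpha\bigr)\qquad\text{and}\qquad4\bigl(\alpha-\tfrac13\bigr)^2\bigl(\alpha+\tfrac16\bigr), \]
respectively. Apply Theorem \ref{thm:p} with $\alpha=\frac13\pm Cn^{-1/6}$, where $C$ is a large constant, and with $\alpha=\frac13$. This proves the first claim. The second follows, because $0<\Delta(G)\le1$ for the exceptional groups.

In the same way, Theorem \ref{thm:all} gives $d(G)=N^{1/3+o(1)}$ for almost all groups of order at most $N$. Almost all of them have order $N^{1-o(1)}$, by the estimate of Higman, Sims and Pyber.
\end{proof}

\subsection{Some numerical values}

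If there are $\mathcal N$ groups of order at most $N$, then the families in Theorem \ref{thm:all} have size $\mathcal N^{\frac{27}2F(\alpha)+o(1)}$. Some values of this exponent, rounded to four places, are:
\[
\begin{array}{c|cccccccc}
\alpha&0.1&0.2&1/3&0.4&\alpha_0&0.5&0.6&0.75\\ \hline
\frac{27}2F(\alpha)&0.5468&0.8640&1&0.8640&0.5627&0.5625&0.2880&0.0703
\end{array}
\]
For example, $\mathcal N^{9/16+o(1)}$ of these groups need at least $\sqrt N$ points. The function $F$ is almost constant between $\alpha_0$ and $\frac12$.

The main term in Theorem \ref{thm:all}(2) exceeds the error term only when $1-\alpha$ is large compared with $L^{-1/9}$. In particular, the theorem does not give the asymptotic number of groups with $\Delta(G)$ bounded away from zero, which is the range studied in \cite{BGP} and \cite{EST}.

\end{document}
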